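# Energetics of a driven Brownian anharmonic oscillator: sharp harmonic bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an inertial Brownian particle driven by a sinusoidal force in a confining potential whose curvature lies between two constants $k$ and $K$. We prove that the mean input power and the mean kinetic energy never fall below the lesser of their values for the harmonic oscillators of stiffness $k$ and $K$. This holds for every mass $m$, friction $\gamma$, temperature, amplitude, frequency and dimension. The matching upper bound, by the largest harmonic value with stiffness in $[k,K]$, holds in an explicit window around resonance. If $k>0$ and $\gamma^2\ge m(K-k)$, it holds at all frequencies. Counterexamples show that a damping condition of this order is necessary, and that the true threshold for $\gamma^2$ is asymptotic to $m(K-k)/2$ as $K/k\to1$. We also find the optimal mass-independent constraint on the effective stiffness and friction of the oscillator.

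## 1. Introduction

A small system driven by a periodic force absorbs work and passes it to its surroundings as heat. The rate of this conversion is a basic observable of stochastic thermodynamics [1, 2, 3]. It fixes the entropy production and the excess of kinetic energy over its equipartition value.

For a harmonic potential the problem is exactly solvable. Yaghoubi, Foulaadvand, Bérut and Łuczka [4] computed the stationary energies of this model and its input power. For stiffness $\lambda$ and a force of frequency $\omega$ and mean square $f^2$, the power is

$$
\mathcal P_\lambda=\frac{\gamma\omega^2f^2}{(\lambda-m\omega^2)^2+\gamma^2\omega^2}. \tag{1}
$$

They pointed out that nonlinearity makes the power depend on temperature and spoils the splitting of the energy into a thermal and a driven part. Real traps are harmonic only near their minimum, so one would like to know what remains of (1) in general.

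Anharmonic systems have been treated in linear response [5] and by expansion in the anharmonicity [6, 7]. Without expansions, inequalities between currents and dissipation [8, 9, 10] give $\mathcal P\le f^2/\gamma$, which contains no information on the line shape. Two results come closer to our question. Dechant [11] bounded the spectral density of stationary overdamped and jump processes between two Lorentzians, and named periodic driving and inertia as open extensions. Nagase, Sugimoto, Takatsu and Sagawa [12] bounded the excess entropy production of a driven overdamped system from above by means of a lower bound on the curvature. We know of no earlier sharp two-sided bound that covers both inertia and finite driving amplitude.

Here we show that formula (1) itself supplies such bounds. If $k\le\nabla^2U\le K$, the input power always satisfies

$$
\mathcal P\ \ge\ \min\{\mathcal P_k,\mathcal P_K\}. \tag{2}
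$$

Near resonance, and at every frequency when $k>0$ and the damping is strong enough, it also satisfies

$$
\mathcal P\ \le\ \max_{k\le\lambda\le K}\mathcal P_\lambda . \tag{3}
$$

For $k>0$ both bounds are attained by harmonic oscillators, and they merge into (1) as $K-k\to0$. The main step is to write the balance of potential energy for a moving copy of the potential and to optimize over its motion.

Section 2 defines the model and the averages, and section 3 gives the energy and entropy balance. In section 4 we constrain the effective stiffness and friction. Section 5 derives (2) and the resonance window for (3). Section 6 extends (3) to all frequencies at strong damping, and section 7 shows that it fails at weak damping. Section 8 is a summary. The appendices treat regularity (A), an equality case (B) and two counterexamples (C and D).

## 2. The forced Brownian anharmonic oscillator

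### 2.1. Langevin equation

The position $x\in\mathbb R^d$ obeys

$$
m\ddot x+\gamma\dot x+\nabla U(x)=F(t)+\sqrt{2\gamma\theta}\,\xi(t),\qquad F(t)=\mathrm{Re}\,(\hat Fe^{i\omega t}). \tag{4}
$$

Here $m,\gamma,\omega$ and $\theta=k_BT$ are positive, $\xi$ is standard Gaussian white noise, and $0\ne\hat F\in\mathbb C^d$. We put $v=\dot x$ and $f^2=|\hat F|^2/2$. The setting of [4] is $d=1$ and $F=F_0\cos\omega t$.

The potential is smooth, and its derivatives of order two and higher are bounded. We assume

$$
k\le\nabla^2U(x)\le K,\qquad x\cdot\nabla U(x)\ge c|x|^2-C, \tag{5}
$$

with $k<K$. Throughout, $c$ and $C$ are positive constants that may change from line to line. The force is switched on at $t=0$ in the Gibbs state $\rho_{eq}\propto e^{-H/\theta}$, where $H=m|v|^2/2+U$.

Three comments are in order.

1. The second condition in (5) is automatic if $k>0$. We also allow $k\le0$, and hence multistable potentials. For $\lambda\le0$, the symbol $\mathcal P_\lambda$ just denotes the expression (1).
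2. Since $d$ is arbitrary, (4) includes interacting particles of equal mass and friction.
3. The bounds on $\mathcal P$ depend on $U$ only through $k$ and $K$.

We use the abbreviations

$$
\kappa=\frac{K+k}2,\quad \delta=\frac{K-k}2,\quad g=\gamma\omega,\quad \Delta=\kappa-m\omega^2,\quad \ell=\max\{|\Delta|-\delta,0\}. \tag{6}
$$

Thus $\ell$ is the distance from $m\omega^2$ to the interval $[k,K]$.

### 2.2. Notations for averages

- Angular brackets denote the ensemble average at time $t$. Second moments are bounded uniformly in $t$ (Appendix A).
- A bar denotes the long-time average $\overline{y}=\lim_j\tau_j^{-1}\int_0^{\tau_j}y(t)\,dt$. Here $\tau_j\to\infty$ is any sequence along which the averages in use converge, so our results hold for every limit point. When the process approaches a periodic state [3], the bar is the period average of [4]. The bar of the time derivative of a bounded function vanishes.
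- For vector fields of $(t,x,v)$ we write $(\Phi,\Psi)=\overline{\langle\Phi\cdot\Psi\rangle}$ and $\|\Phi\|^2=(\Phi,\Phi)$.

Let $S$ be the real plane of functions spanned by $F$ and $\dot F$. We write $X\leftrightarrow\zeta$ if $X(t)=\mathrm{Re}(\zeta\hat Fe^{i\omega t})$ with $\zeta\in\mathbb C$. The scalar product on $S$ is then $f^2\,\mathrm{Re}(\zeta^*\zeta')$.

Let $V(t)=\langle v\rangle$, and let $V_1$ be its orthogonal projection onto $S$. The nonlinear admittance $Y$ and the input power are given by

$$
V_1\leftrightarrow Y,\qquad \mathcal P=(F,V)=f^2\,\mathrm{Re}\,Y. \tag{7}
$$

## 3. Energy and entropy balance

Itô's formula gives $d\langle H\rangle/dt=F\cdot V-\gamma\langle|v|^2\rangle+\gamma\theta d/m$. As in [4], the time average yields the mean kinetic energy

$$
\overline{E}_{kin}=\frac{\theta d}2+\frac{m}{2\gamma}\,\mathcal P. \tag{8}
$$

Every bound on $\mathcal P$ is therefore also a bound on $\overline E_{kin}$.

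Next, let $\rho(t,x,v)$ be the probability density and define

$$
\varphi=\theta\ln\frac{\rho}{\rho_{eq}},\qquad p=\nabla_x\varphi,\qquad u=\frac1m\nabla_v\varphi=v+\frac\theta m\nabla_v\ln\rho . \tag{9}
$$

Appendix A shows that $\rho$ has Gaussian tails, and that $p$, $u$ and all their derivatives in $(x,v)$ are bounded on bounded time intervals. This justifies the integrations by parts below.

For a smooth vector field $\Psi$ with polynomially bounded derivatives, (9) gives

$$
\langle\Psi\cdot(v-u)\rangle=\frac\theta m\langle\nabla_v\cdot\Psi\rangle. \tag{10}
$$

In particular, $v$ may be replaced by $u$ whenever it multiplies a function of $(t,x)$, and $\langle u\rangle=V$. Applying (10) to the diffusion term in Itô's formula, we find for a scalar observable $\psi$

$$
\frac d{dt}\langle\psi\rangle=\Big\langle\partial_t\psi+v\cdot\nabla_x\psi+\frac1m(F-\nabla U-\gamma u)\cdot\nabla_v\psi\Big\rangle. \tag{11}
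$$

Take $\psi=\varphi$. Since $\langle\partial_t\varphi\rangle=0$ and $\langle v\cdot p\rangle=\langle v\cdot\nabla U\rangle=\langle u\cdot\nabla U\rangle$, we recover the standard entropy balance [2, 9]

$$
\frac d{dt}\langle\varphi\rangle=F\cdot V-\gamma\langle|u|^2\rangle. \tag{12}
$$

The quantity $\langle\varphi\rangle/\theta$ is a relative entropy, so it is nonnegative, and it vanishes at $t=0$. Hence

$$
\gamma\|u\|^2\le\mathcal P, \tag{13}
$$

with equality if $\langle\varphi\rangle$ stays bounded.

## 4. Effective stiffness and friction

### 4.1. Balance in a moving potential

Let $G(t)=\langle\nabla U\rangle$. From (4) and (10),

$$
G=F-m\dot V-\gamma V,\qquad \dot G=\langle\nabla^2U\,u\rangle. \tag{14}
$$

The functions $V$ and $G$ are bounded, so projection onto $S$ commutes with their time derivatives. The projections of $G$ and of $\dot G-\kappa V$ are therefore

$$
G_1=F-m\dot V_1-\gamma V_1,\qquad R=\dot G_1-\kappa V_1 .
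$$

Now choose any $X\in S$. The functions $\langle U(x)\rangle$ and $\langle U(x-X(t))\rangle$ are bounded. Averaging their time derivatives and using (10) gives

$$
(\nabla U(x),u)=0,\qquad(\nabla U(x-X),u-\dot X)=0 .
$$

Put $e_X=\nabla U(x)-\nabla U(x-X)-\kappa X$. These two identities and $(X,\dot X)=0$ imply

$$
(e_X,u-\dot X)=-(G,\dot X)-\kappa(X,V)=(X,R).
$$

By (5), $|e_X|\le\delta|X|$ pointwise. The Cauchy–Schwarz inequality now gives our basic estimate,

$$
|(X,R)|\le\delta\,\|X\|\,\|u-\dot X\|\qquad\text{for all }X\in S. \tag{15}
$$

### 4.2. Optimal motion of the potential

First note that $Y\neq0$. Otherwise $R=\dot F$, and $\|u\|=0$ by (13), so (15) would fail for $X=\varepsilon\dot F$ with small $\varepsilon$.

As in the describing function method [13], we may thus define real numbers $k_e$ and $\gamma_e$ by $1/Y=\gamma_e+i(m\omega-k_e/\omega)$. No approximation is involved. The power then has the harmonic form

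$$
\mathcal P=\gamma_e\|V_1\|^2=\frac{\gamma_e\omega^2f^2}{(k_e-m\omega^2)^2+\gamma_e^2\omega^2}. \tag{16}
$$

Set

$$
a=k_e-\kappa,\qquad s=\frac{\gamma_e}\gamma-1,\qquad w=u-V_1 .
$$

The field $w$ is orthogonal to $S$. From the definition of $R$, and from (13) and (16),

$$
R\leftrightarrow(a+igs)Y,\qquad\|w\|^2=\|u\|^2-\|V_1\|^2\le s\|V_1\|^2. \tag{17}
$$

In particular $s\ge0$, which is an instance of the inequalities of [8, 9].

For real $z$, choose $X$ with $\dot X\leftrightarrow Y/(1+iz)$. Then

$$
\frac{(X,R)}{\|V_1\|^2}=-\frac{gs+az}{\omega(1+z^2)},\qquad
\frac{\|X\|^2}{\|V_1\|^2}=\frac1{\omega^2(1+z^2)},\qquad
\frac{\|u-\dot X\|^2}{\|V_1\|^2}\le s+\frac{z^2}{1+z^2}.
$$

Inequality (15) gives $(gs+az)^2\le\delta^2[s+(1+s)z^2]$. At $z=a/[g(1+s)]$ this reads $J^2\le\delta^2J$, where $J=a^2/(1+s)+g^2s$. We conclude that

$$
J=\frac{a^2}{1+s}+g^2s\le\delta^2 . \tag{18}
$$

This proves the first of the following three statements.

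**A.** *For all values of the parameters,*

$$
\gamma_e\ge\gamma,\qquad\frac\gamma{\gamma_e}\Big(k_e-\frac{K+k}2\Big)^2+\gamma\omega^2(\gamma_e-\gamma)\le\frac{(K-k)^2}4. \tag{19}
$$

**B.** *One has $\gamma_e=\gamma$ if and only if the potential is harmonic along the force, that is, $\nabla^2U(x)F(t)=\lambda F(t)$ for all $x,t$ and some constant $\lambda$.* The proof is in Appendix B.

**C.** *If $k>0$ and $m\omega^2=\kappa$, every pair $(k_e,\gamma_e)$ allowed by (19) occurs. Hence (19) is the best constraint that does not involve the mass.*

To see C, let $Y_\lambda$ be the harmonic admittance. For $m\omega^2=\kappa$, the conditions (19) are equivalent to $\mathrm{Re}(1/Y)\ge\gamma$ and $\mathrm{Re}\,Y\ge\mathrm{Re}\,Y_k=\mathrm{Re}\,Y_K$. They describe a circular segment, namely the convex hull of the arc $\{Y_\lambda:k\le\lambda\le K\}$. Each point of the segment has the form $Y_{\lambda_1}\cos^2\vartheta+Y_{\lambda_2}\sin^2\vartheta$ with $\lambda_1,\lambda_2\in[k,K]$. This is the admittance of $U=(\lambda_1x_1^2+\lambda_2x_2^2)/2$ driven along $(\cos\vartheta,\sin\vartheta)$.

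## 5. Period-averaged power and energy

Equation (16) can be rewritten as

$$
\mathcal P=\frac{\gamma\omega^2f^2}{\Sigma+g^2},\qquad\Sigma=\frac{(a+\Delta)^2}{1+s}+g^2s. \tag{20}
$$

For a harmonic oscillator $\Sigma=(\lambda-m\omega^2)^2$. Thus (2) is equivalent to $\Sigma\le(|\Delta|+\delta)^2$, and (3) is equivalent to $\Sigma\ge\ell^2$.

The triangle inequality in the plane and (18) give

$$
\sqrt\Sigma\le\sqrt J+\frac{|\Delta|}{\sqrt{1+s}}\le\delta+|\Delta| .
$$

This proves (2). If $\Delta\ne0$, equality requires $s=0$.

The upper bound (3) is immediate if $\ell=0$, so let $\ell>0$. For a real number $r$ define

$$
\mathcal C_r=\delta^2(1+s)-a^2-g^2s^2-rs .
$$

Expanding both sides and using $|\Delta|=\ell+\delta$, one verifies the identity

$$
(1+s)(\Sigma-\ell^2)=\frac\ell\delta\,\mathcal C_r+\frac{|\Delta|}\delta\big[(a+\delta\,\mathrm{sgn}\Delta)^2+g^2s^2\big]+s\Big(g^2+\frac{\ell r}\delta-\ell|\Delta|\Big). \tag{21}
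$$

Inequality (18) says that $\mathcal C_r\ge0$ for $r=g^2$. For this $r$, the last term of (21) equals $s|\Delta|(g^2/\delta-\ell)$. Hence (3) holds whenever $g^2\ge\delta\ell$.

A weaker upper bound needs no such condition. The vectors $(a,g(1+s))$ and $(a+\Delta,g(1+s))$ have squared lengths $(1+s)(J+g^2)$ and $(1+s)(\Sigma+g^2)$. They span a parallelogram of area $g(1+s)|\Delta|$. It follows that $(\delta^2+g^2)(\Sigma+g^2)\ge g^2\Delta^2$.

We have established two results.

**D.** *The lower bound (2) holds for all values of the parameters. If $m\omega^2\ne\kappa$, equality is possible only for a potential that is harmonic along the force.*

**E.** *The upper bound (3) holds whenever*

$$
\gamma^2\omega^2\ \ge\ \tfrac12(K-k)\,\mathrm{dist}(m\omega^2,[k,K]). \tag{22}
$$

*At every frequency with $\Delta\neq0$,*

$$
\mathcal P\le\frac{f^2}\gamma\,\frac{\gamma^2\omega^2+\delta^2}{\Delta^2}. \tag{23}
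$$

By (8), the mean kinetic energy obeys the same comparisons with its harmonic values. The power may vary with temperature, but only between these temperature-independent limits.

We can also quantify the loss of additivity noted in [4]. Equations (8), (16) and (18) give

$$
\overline E_{kin}=\frac{\theta d}2+(1+s)\,\frac m2\|V_1\|^2,\qquad0\le s\le\frac{(K-k)^2}{4\gamma^2\omega^2}. \tag{24}
$$

The kinetic energy is thus at least the thermal part plus the energy of the fundamental component $V_1$ of the mean motion. By B, it equals this sum only if the potential is harmonic along the force.

## 6. Strong damping regime

From now on $k>0$. In this section we assume $\gamma\ge\gamma_*$, where

$$
\gamma_*^2=2m\big(\kappa-\sqrt{\kappa k}\big)=\frac{m(K-k)}{1+\sqrt{2k/(K+k)}} . \tag{25}
$$

Note that $m\delta\le\gamma_*^2\le m(K-k)$. If $m\omega^2\ge k$, then $g^2\ge\delta m\omega^2\ge\delta\ell$, and (3) follows from E.

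For $m\omega^2<k$ we need a second constraint on $a$ and $s$. We obtain it by differentiating the equation for $\varphi$, as in hypocoercivity theory [14], and using a quadratic form of the type found in the circle criterion [13].

Let $0<\beta<\kappa$ and $\gamma^2\ge2m(\kappa-\beta)$. The form

$$
Q(w,w')=m\gamma|w'|^2+2m(\kappa-\beta)\,w\cdot w'+\gamma\kappa|w|^2 \tag{26}
$$

is positive definite, because $m(\kappa-\beta)^2<\gamma^2\kappa$. For any three vectors $w,w',w''$, put $b=mw''+\gamma w'+\kappa w$ and $Q'=w'\cdot\nabla_wQ+w''\cdot\nabla_{w'}Q$. Expanding the squares gives

$$
Q'=|b|^2-(\kappa^2-\beta^2)|w|^2-\big[\gamma^2-2m(\kappa-\beta)\big]|w'|^2-|mw''+\beta w|^2. \tag{27}
$$

We take $\beta=\sqrt{\kappa k}$, which is allowed by (25). Then $\kappa^2-\beta^2=\kappa\delta$.

Introduce the operator

$$
\mathcal L=\partial_t+v\cdot\nabla_x+\frac1m(F-\nabla U+\gamma v-2\gamma u)\cdot\nabla_v-\frac{\gamma\theta}{m^2}\nabla_v\cdot\nabla_v .
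$$

By (10) and (11), $\langle\mathcal L\psi\rangle=d\langle\psi\rangle/dt$. Differentiating equation (A.2) for $\varphi$ with respect to $x$ and $v$ gives

$$
\mathcal Lp=\nabla^2U\,u,\qquad m\mathcal Lu=F-p-\gamma u .
$$

Now set $w=u-V_1$, $w'=\mathcal Lw$ and $w''=\mathcal Lw'$. Then

$$
mw'=G_1-p-\gamma w,\qquad b=R-(\nabla^2U-\kappa)u. \tag{28}
$$

Since $Q$ is convex and the Laplacian enters $\mathcal L$ with a negative sign, $\mathcal LQ\le Q'$. Therefore

$$
\frac d{dt}\langle Q\rangle\le\big\langle|b|^2-\kappa\delta|w|^2-|mw''+\beta w|^2\big\rangle. \tag{29}
$$

We use this inequality twice.

First, it implies equality in (13). By (28), $|b|\le\delta|w|+C$. Since $mw''+\beta w=b-\gamma w'-(\kappa-\beta)w$, we have

$$
|mw''+\beta w|^2\ge\tfrac12\gamma^2|w'|^2-C(1+|w|^2).
$$

Keep only a small fraction of the last square in (29) and use $\kappa\delta>\delta^2$. This gives $d\langle Q\rangle/dt\le-c\langle Q\rangle+C$, so $\langle|u|^2\rangle$ and $\langle|p|^2\rangle$ are bounded in time. The logarithmic Sobolev inequality for the uniformly convex $H$ [15] reads

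$$
\langle\varphi\rangle\le\frac{\langle|p|^2\rangle}{2k}+\frac m2\langle|u|^2\rangle .
$$

Thus $\langle\varphi\rangle$ is bounded. Consequently $\|u\|^2=(1+s)\|V_1\|^2$ and $\|w\|^2=s\|V_1\|^2$.

Second, we average (29) in time. By (14), $R$ is the projection of $(\nabla^2U-\kappa)u$ onto $S$. Hence

$$
\kappa\delta\|w\|^2\le\|b\|^2=\|(\nabla^2U-\kappa)u\|^2-\|R\|^2\le\delta^2\|u\|^2-\|R\|^2 .
$$

After division by $\|V_1\|^2$, this says that $\mathcal C_r\ge0$ for $r=\kappa\delta$. For this $r$, the last term of (21) is $s[g^2+\ell(\kappa-|\Delta|)]$. It is nonnegative when $m\omega^2<k$, because then $0<\Delta<\kappa$. We have proved the following.

**F.** *Let $k>0$ and $\gamma\ge\gamma_*$, for which $\gamma^2\ge m(K-k)$ suffices. Then, for every frequency, amplitude, temperature and dimension,*

$$
\min_{k\le\lambda\le K}\mathcal P_\lambda\ \le\ \mathcal P\ \le\ \max_{k\le\lambda\le K}\mathcal P_\lambda . \tag{30}
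$$

*The possible values of $\mathcal P$ and of $\overline E_{kin}$ over the whole class (5) are exactly those of the harmonic oscillators in this class.*

In terms of the rescaled mass $M=mk/\gamma^2$ of [4], the sufficient condition is $M(K/k-1)\le1$. For nearly harmonic wells it includes oscillators that are far below critical damping.

The warning in [4] about the order of limits also extends to the whole class. Letting first $m\to0$ and then $\omega\to\infty$ in (30) gives $\mathcal P\to f^2/\gamma$. At fixed $m$ and any $\gamma$, however, (2) and (23) give

$$
\mathcal P=\frac{\gamma f^2}{m^2\omega^2}\big[1+O(\omega^{-2})\big],
$$

uniformly in the potential, the temperature and the amplitude.

## 7. Weak damping regime

At weak damping, an anharmonic system can absorb through resonances that lie outside the band $k\le m\omega^2\le K$. The following examples show that the damping condition in F cannot be dropped. Let $0<k<K$.

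1. If
$$
\frac{2\gamma^2}{m(K-k)}+\frac{6\gamma}{\sqrt{mk}}<1, \tag{31}
$$
then (3) fails for some admissible potential in $d=4$, a circularly polarized force and a positive temperature (Appendix C).
2. For $d=1$ and $F=F_0\cos\omega t$, there is an admissible potential for which (3) fails at all sufficiently small $\gamma$. If $K\ge2k$, it suffices that $\gamma^2<c_0mK$, where $c_0>0$ is an absolute constant (Appendix D).

Let $\gamma_c$ be the infimum of those $\gamma_0$ such that, for all $\gamma\ge\gamma_0$, the bound (3) holds for every dimension, admissible potential, temperature and sinusoidal force.

If $K\le2k$, condition (31) holds whenever $\gamma^2<m(K-k)/50$. If $K\ge2k$, the second example applies. Moreover, for fixed $\varepsilon\in(0,1)$, condition (31) holds at $\gamma^2=(1-\varepsilon)m\delta$ once $K/k$ is close enough to 1. Together with (25), these facts locate the threshold.

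**G.** *There is an absolute constant $c_1>0$ such that, for all $0<k<K$,*

$$
c_1\,m(K-k)\le\gamma_c^2\le\gamma_*^2\le m(K-k).
$$

*Furthermore,*

$$
\lim_{K/k\to1}\frac{\gamma_c^2}{m(K-k)}=\frac12 . \tag{32}
$$

## 8. Summary

The exact formulas for the driven Brownian harmonic oscillator control a large class of nonlinear systems, at arbitrary distance from equilibrium. Anharmonicity can never reduce the input power or the kinetic energy below the smallest harmonic value compatible with the curvature range. For convex wells it can raise them above the largest harmonic value only away from resonance, and only when $\gamma^2$ lies below a threshold of order $m(K-k)$. The effective stiffness and friction obey the optimal mass-independent constraint (19).

Some questions remain open. For finite $K/k$ we have located $\gamma_c$ only up to a constant factor. The constant $1/2$ in (32) was obtained with a circularly polarized force, and it may be smaller in one dimension. The proofs use a single driving frequency and a finite $K$, so they do not cover a quartic well. We have not obtained a comparable bound on the mean potential energy.

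## Appendix A. Moments and regularity

Put $\mathcal E=H+\varepsilon(m\,x\cdot v+\gamma|x|^2/2)$ with $0<\varepsilon<\gamma/m$. Up to additive constants, $\mathcal E$ is bounded above and below by positive multiples of $|x|^2+|v|^2$. Itô's formula and (5) give

$$
\frac{d\langle\mathcal E\rangle}{dt}=\Big\langle-(\gamma-\varepsilon m)|v|^2-\varepsilon\,x\cdot\nabla U+F\cdot(v+\varepsilon x)\Big\rangle+\frac{\gamma\theta d}m\le-c\langle\mathcal E\rangle+C .
$$

The second moments are therefore bounded in time.

Written for $h=\rho/\rho_{eq}$, the Kramers equation is

$$
\partial_th=-v\cdot\nabla_xh+\frac1m(\nabla U-F-\gamma v)\cdot\nabla_vh+\frac{\gamma\theta}{m^2}\nabla_v\cdot\nabla_vh+\frac{F\cdot v}\theta h, \tag{A.1}
$$

with $h=1$ at $t=0$. The Feynman–Kac formula gives

$$
h(t,x,v)=\mathbb E\exp\Big(\frac1\theta\int_0^tF(t-r)\cdot\tilde v_r\,dr\Big).
$$

Here $(\tilde x,\tilde v)$ starts at $(x,v)$ and solves

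$$
d\tilde x=-\tilde v\,dr,\qquad m\,d\tilde v=[\nabla U(\tilde x)-F(t-r)-\gamma\tilde v]\,dr+\sqrt{2\gamma\theta}\,dB_r ,
$$

where $B$ is a Brownian motion.

The drift is Lipschitz and the noise is additive, so the exponent has Gaussian tails and $0<h<\infty$. All derivatives of the drift in $(x,v)$ are bounded. By Gronwall's lemma, every derivative of the exponent with respect to $(x,v)$ is bounded by a deterministic constant, locally uniformly in $t$. Hence every such derivative of $h$ is bounded by $Ch$.

It follows that all derivatives of $\varphi=\theta\ln h$ of positive order in $(x,v)$ are bounded on bounded time intervals, and that $\rho=h\rho_{eq}$ has Gaussian tails. Finally, (A.1) becomes

$$
\partial_t\varphi=-v\cdot p+(\nabla U-F-\gamma v)\cdot u+\frac{\gamma\theta}{m}\nabla_v\cdot u+\gamma|u|^2+F\cdot v. \tag{A.2}
$$

## Appendix B. The case $\gamma_e=\gamma$

If $\nabla^2U\,F=\lambda F$, then (14) gives $\dot G_1=\lambda V_1$. By (17), $s=0$.

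Conversely, let $s=0$. Then $\|u-V_1\|=0$ and $\dot G_1=k_eV_1$ by (17). The moment bound lets us take a weak limit $\mu$ of the time-averaged laws of $(t\bmod2\pi/\omega,\,x,\,v)$. Average (10) and (11) for test functions that are periodic in $t$ and compactly supported in $(x,v)$. In the sense of distributions we obtain

$$
\nabla_v\mu=-\frac m\theta(v-V_1)\mu,\qquad\partial_t\mu+v\cdot\nabla_x\mu+\frac1m(F-\nabla U-\gamma V_1)\cdot\nabla_v\mu=0 .
$$

The first equation gives $\mu=q(t,x)\exp(-m|v-V_1|^2/2\theta)$. Insert this into the second equation and separate the terms of order one and zero in $v-V_1$:

$$
\theta\nabla q=(G_1-\nabla U)q,\qquad\partial_tq+V_1\cdot\nabla q=0 .
$$

Thus $q=N(t)\exp[(G_1\cdot x-U)/\theta]$. The factor $N$ is smooth and positive because the time marginal of $\mu$ is uniform. Taking the gradient of $\partial_t\ln q+V_1\cdot\nabla\ln q=0$ yields

$$
\nabla^2U(x)V_1(t)=\dot G_1(t)=k_eV_1(t).
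$$

Since $V_1$ is a nonzero multiple of a time shift of $F$, statement B follows.

## Appendix C. A superharmonic resonance

We prescribe a periodic orbit and construct a potential around it, using the following extension theorem [16]. Suppose that values $W$ and vectors $\Gamma$ are given on a subset of $\mathbb R^d$ and satisfy

$$
W(x)-W(y)-\Gamma(y)\cdot(x-y)\ge\frac{|\Gamma(x)-\Gamma(y)|^2}{2L} \tag{C.1}
$$

for all points $x,y$ of the subset. Then $W$ extends to a convex function on $\mathbb R^d$ whose gradient is $L$-Lipschitz and extends $\Gamma$.

**Parameters.** Assume (31). Put $\nu=\sqrt{k/m}$, $\delta'=\min\{\delta,\gamma\nu\}$ and $L=2\delta'$. We have $\gamma^2/(m\delta')\le\gamma^2/(m\delta)+\gamma/\sqrt{mk}$ and $1+\pi^2/2<6$. Therefore

$$
\alpha_0:=\frac{\pi^2}4\gamma\nu+\frac{\gamma^2\nu^2}L=\frac k2\Big[\frac{\pi^2}2\frac\gamma{\sqrt{mk}}+\frac{\gamma^2}{m\delta'}\Big]<\frac k2 .
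$$

Fix $\alpha\in(\alpha_0,k/2)$. Take $\omega=\nu/n$ with an integer $n\ge2$, so that $\ell=k(1-n^{-2})$. Choose $n$ so large that $\ell^2-2\alpha\ell-g^2>0$.

**The orbit.** Identify $\mathbb R^4$ with $\mathbb C^2$. For small $\sigma>0$ define

$$
x_*(t)=\Big(e^{i\omega t},\ \frac{\sqrt\sigma}ne^{i\nu t}\Big),\qquad\Gamma(x_*(t))=\Big(\sigma(\alpha+ig)e^{i\omega t},\ -ig\sqrt\sigma\,e^{i\nu t}\Big),
$$

and set $W=0$ on this closed curve. Consider two points whose phases $\omega t$ differ by $\tau\in[-\pi,\pi]$. The left side of (C.1) is

$$
\sigma\alpha(1-\cos\tau)-\sigma g\Big(\sin\tau-\frac{\sin n\tau}n\Big)\ge\sigma\Big(\alpha-\frac{\pi^2}4\gamma\nu\Big)(1-\cos\tau).
$$

Here we used $|\sin\tau-n^{-1}\sin n\tau|\le n\tau^2/2\le n\pi^2(1-\cos\tau)/4$. Since $1-\cos n\tau\le n^2(1-\cos\tau)$, the right side of (C.1) is at most

$$
\frac\sigma L\big[\gamma^2\nu^2+\sigma(\alpha^2+g^2)\big](1-\cos\tau).
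$$

As $\alpha>\alpha_0$, condition (C.1) holds for small $\sigma$.

Let $U_0=k|x|^2/2+W$, with $W$ extended by the theorem. Its curvature lies in $[k,K']$, where $K'=k+2\delta'\le K$. Direct substitution shows that $x_*$ solves (4) with potential $U_0$, with $\theta=0$, and with

$$
F(t)=\big([\ell+\sigma\alpha+ig(1+\sigma)]e^{i\omega t},\ 0\big).
$$

The power on this orbit is $\mathcal P_*=\gamma\omega^2(1+\sigma)$, and the right side of (3) is $\mathcal P_k$. For small $\sigma$,

$$
\frac{\mathcal P_*}{\mathcal P_k}=\frac{(1+\sigma)(\ell^2+g^2)}{(\ell+\sigma\alpha)^2+g^2(1+\sigma)^2}=1+\sigma\,\frac{\ell^2-2\alpha\ell-g^2}{\ell^2+g^2}+O(\sigma^2)>1 .
$$

**Smoothing and noise.** Fix such a $\sigma$. Let $U$ be the convolution of $U_0$ with a smooth probability density supported in the ball of radius $\varepsilon$ about the origin. Then $U$ is admissible and $|\nabla U-\nabla U_0|\le K'\varepsilon$. With $\kappa'=k+\delta'$, the deviation $y=x-x_*$ obeys

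$$
m\ddot y+\gamma\dot y+\kappa'y=b+\sqrt{2\gamma\theta}\,\xi,\qquad|b|\le\delta'|y|+K'\varepsilon .
$$

We have

$$
2m(\kappa'-\sqrt{kK'})=m(\sqrt{K'}-\sqrt k)^2<m\delta'^2/k\le\gamma^2 .
$$

We can therefore choose $\beta$ slightly below $\sqrt{kK'}$ so that $\gamma^2>2m(\kappa'-\beta)$ and $\kappa'^2-\beta^2>\delta'^2$. Itô's formula and (27), with $\kappa'$ in place of $\kappa$, give

$$
\frac d{dt}\langle Q(y,\dot y)\rangle\le-c\langle Q(y,\dot y)\rangle+C(\varepsilon^2+\theta),
$$

where the constants do not depend on $\varepsilon$ or $\theta$. Hence $\mathcal P\to\mathcal P_*$ as $\varepsilon,\theta\to0$, and (3) fails for small positive $\varepsilon$ and $\theta$.

## Appendix D. An isochronous well

Let $d=1$ and $F=F_0\cos\omega t$, in units with $m=K=\theta=1$. Fix $\Omega>0$ with $\max\{k,1/2\}<\Omega^2<1$. We use the classical construction of an isochronous well by shearing a parabola [17]. Take a nonzero, even, smooth function $\eta$ of compact support, and define $U$ by

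$$
U\big(y+\varepsilon\eta(y)\big)=\tfrac12\Omega^2y^2 .
$$

For small $\varepsilon>0$, $U''$ is uniformly close to $\Omega^2$, so $U$ is admissible. It is not quadratic. Since $\eta'$ is odd, the undamped and undriven orbit of energy $\Omega^2A^2/2$ has period

$$
\frac2\Omega\int_{-A}^A\frac{1+\varepsilon\eta'(y)}{\sqrt{A^2-y^2}}\,dy=\frac{2\pi}\Omega .
$$

Let $v(r;x,v)$ be the velocity at time $r$ on the orbit starting at $(x,v)$, and define its Fourier coefficients

$$
v_j(x,v)=\frac\Omega{2\pi}\int_0^{2\pi/\Omega}v(r;x,v)\,e^{-ij\Omega r}dr .
$$

If all orbits were sinusoidal, $U''$ would be constant. Hence $v_j\not\equiv0$ for some $j\ge2$. Take $\omega=j\Omega$. Then $\omega^2>2$, and the right side of (3) is $\mathcal P_K\le\gamma F_0^2$.

Choose a smooth, compactly supported $\chi\ge0$ with $I=\langle\chi(H)|v_j|^2\rangle_{eq}>0$, and put

$$
\psi=\mathrm{Re}\big[e^{-i\omega t}\chi(H)v_j\big].
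$$

This function is constant along the undamped and undriven motion. Averaging (11) therefore gives $(F-\gamma u,\partial_v\psi)=0$. By (13),

$$
|(F,\partial_v\psi)|\le C_\psi\sqrt{\gamma\mathcal P},\qquad C_\psi=\sup|\partial_v\psi|. \tag{D.1}
$$

Neither $I$ nor $C_\psi$ depends on $\gamma$ or $F_0$. In the Gibbs state, integration by parts and invariance under the Hamiltonian flow give $\langle\partial_v\psi\rangle_{eq}=\langle v\psi\rangle_{eq}=I\cos\omega t$.

At fixed $\gamma$, the density $\rho(t)$ tends to $\rho_{eq}$ in total variation as $F_0\to0$, uniformly in $t$. To see this, switch off the force during the last $r$ units of time, or from the start if $t<r$. By Girsanov's theorem and Pinsker's inequality, this changes the law by at most $CF_0\sqrt r$. The undriven dynamics is geometrically ergodic [18]: after time $r$, its distance from $\rho_{eq}$ is at most $Ce^{-cr}$ times one plus the initial second moment. That moment is bounded uniformly for $F_0\le1$ by Appendix A. The claim follows by letting $F_0\to0$ and then $r\to\infty$.

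Thus $(F,\partial_v\psi)/F_0\to I/2$, and (D.1) yields

$$
\liminf_{F_0\to0}\frac{\mathcal P}{F_0^2}\ge\frac{I^2}{4C_\psi^2\gamma}.
$$

This exceeds $\gamma$ whenever $\gamma<I/(2C_\psi)$, so (3) fails for small $F_0$. For $k\le1/2$, the same $U$ and $\psi$ serve for all $k$, which gives the absolute constant $c_0=I^2/(4C_\psi^2)$.
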